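\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\II}{\mathrm{I\hspace{-.2mm}I}}
\newcommand{\IIo}{\mathring{\II}}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\LR}{\mathsf L}
\newcommand{\Rho}{\mathrm P}
\newcommand{\J}{\mathsf J}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Tractor Willmore energies]{The gradient of the tractor Willmore energies\\ and the singular Yamabe obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normal tractor of an $n$-dimensional conformal hypersurface defines a Willmore-type energy, whose gradient is known to be the singular Yamabe obstruction when $n=2,3$. We compute this gradient for every $n$ and every ambient conformal structure. It is a multiple of the obstruction only for $n=2,3$, even in Euclidean space. There the two invariants have proportional leading terms in both dimension parities, and we find the exact order at which they separate. For every $n\ge4$, neither of the two equations implies the other.
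\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $\Sigma^n$ in a conformal manifold $M^{n+1}$ can be studied as the conformal infinity of a metric of constant negative scalar curvature. Smooth solutions of this singular Yamabe problem are obstructed by a local conformal invariant $\B_n$, the \emph{obstruction density} \cite{ACF,GW15}. For surfaces it is the gradient of the Willmore energy.

Gover and Waldron \cite{GW15,GW16} extended that energy to all dimensions using the normal tractor $N$ and their extrinsic conformal Laplacian $\mathsf P_n$. We normalise their functional as
\begin{equation}\label{energy}
\I_n=\frac1{(n-1)!\,(n+1)!}\int_\Sigma N\cdot\mathsf P_nN\,dA\,,
\end{equation}
and write $\G_n$ for its gradient with respect to variations of the embedding. Then $\I_2$ and $\I_3$ are the energies studied by Glaros, Gover, Halbasch and Waldron \cite{GGHW}, whose main theorem is that $\G_3=\B_3$. Juhl and \O rsted \cite{JO} gave a second proof.

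Two results are known for general $n$. Graham \cite{Gra} proved that $\B_n$ is the gradient of a multiple of the logarithmic coefficient in the singular Yamabe volume expansion; see also \cite{GW17}. That is a different functional from \eqref{energy}. For $\I_n$ itself, Gover and Waldron \cite[Theorem 1.5]{GW16} showed that $\G_n$ and $\B_n$ agree at linear leading order when $n$ is even. Explicit formul\ae\ for $\mathsf P_4$ and $\B_4$ are in \cite{BGW}, and related tractor energies are studied in \cite{AG}. To our knowledge, it has remained open whether $\G_n=\B_n$ for $n\ge4$, and for odd $n\geq5$ even whether the leading terms agree. We answer both questions.

Our first result extends the theorem of \cite{GGHW} to all dimensions. Let $\sigma$ be a conformal unit defining density, $I$ its scale tractor, $X$ the canonical tractor, and $\LR=-I\cdot D$ the Laplace--Robin operator. Let $\IIo_{ab}$ be the canonical extension of the trace-free second fundamental form and $K=\IIo_{ab}\IIo^{ab}$. (All of these are recalled in Section~\ref{tractors}.) Define
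\begin{equation}\label{T}
T=\sum_{j=1}^{n-1}\frac{(n-1-j)!}{j!\,(n-1)!}\,\sigma^{j-1}\LR^jI\,,\qquad v=X\cdot T\,,
\end{equation}
and the conformal density of weight $-2$
\begin{equation}\label{Theta}
\begin{split}
\Theta={}&(n-3)\big[(1+2v)K+|\nabla(\sigma T)|^2\big]+(n+1)\,T\cdot T\\
&-4\,\IIo^{ab}\big(\sigma\nabla_a\nabla_bv+2\nabla_a\sigma\,\nabla_bv\big)\,.
\end{split}
\end{equation}

\begin{theorem}\label{main}
For every $n\ge2$ and every conformal hypersurface embedding,
\begin{equation}\label{formula}
\G_n=\B_n+\frac{2}{((n+1)!)^2}\;\LR^{n-1}\Theta\,\big|_\Sigma\,.
\end{equation}
The last term vanishes identically for $n=2,3$.
\end{theorem}

The next question is whether that term vanishes, or can be absorbed by renormalising $\I_n$, in other dimensions. Write a Euclidean hypersurface near a point as a graph $z+u(x)=0$ with $u(0)=0$ and $du(0)=0$. The value of $\B_n$ or $\G_n$ at that point is a polynomial in the derivatives $\partial^\alpha u(0)$, $|\alpha|\ge2$. For such an invariant $A$, let $\ord A$ be the least degree of a monomial that occurs. Equivalently, $\ord A$ is the order to which $A$ vanishes under deformations of a hyperplane.

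\begin{theorem}\label{flat}
Let $n\ge4$. For hypersurfaces in $\mathbb R^{n+1}$,
\begin{align*}
\ord\B_n&=1\,,&\ord\big(\G_n-\B_n\big)&=3&&\text{if $n$ is even},\\
\ord\B_n&=2\,,&\ord\Big(\G_n-\frac{3(n-1)}{2n}\,\B_n\Big)&=4&&\text{if $n$ is odd}.
\end{align*}
In particular $\G_n$ is a constant multiple of $\B_n$ if and only if $n\in\{2,3\}$. For $n\ge4$ and any constant $c$, the identity $\G_n=c\,\B_n$ already fails on a Clifford hypersurface $S^k\times S^{n-k}$ of the round sphere.
\end{theorem}

The two equations also have different solutions.

\begin{theorem}\label{critical}
Let $n\ge4$. There are real analytic hypersurfaces in $\mathbb R^{n+1}$ on which $\B_n\equiv0$ and $\G_n$ is nowhere zero, and others on which $\G_n\equiv0$ and $\B_n$ is nowhere zero. Both situations also occur for closed hypersurfaces, for suitable metrics on $\mathbb R\times\mathbb T^n$.
\end{theorem}

The Euclidean examples here are local. We do not decide whether closed ones exist in the round sphere.

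Section~\ref{tractors} collects the tractor identities we need. Section~\ref{calculus} sets up a variational calculus for residues, and Section~\ref{gradient} applies it to prove Theorem~\ref{main}. Theorem~\ref{flat} is proved in Section~\ref{euclid}. Its upper bounds come from a family of hypersurfaces in $S^k\times H^{n+1-k}$, on which both invariants are polynomials in $k$ that can be differentiated explicitly at $k=0$. Section~\ref{examples} proves Theorem~\ref{critical}.

\subsection{Conventions}
We follow the conventions of \cite{GGHW}, with $n$ in place of $\bar d$, and put $d=n+1$. All structures are smooth and Riemannian, and $\Sigma$ is two-sided. A metric $g$ in the conformal class trivialises densities; $\Rho_{ab}$ is its Schouten tensor, $\J=\Rho^a_a$, and $\Delta=\nabla^a\nabla_a$. For $\Sigma_t=\{s_t=0\}$ the gradient is defined by
\[
\frac{d}{dt}\Big|_{t=0}\I_n(\Sigma_t)=\int_\Sigma f\,\G_n\,dA\,,\qquad f=\frac{\dot s}{|\nabla s|}\Big|_\Sigma\,.
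\]
Since $\G_n$ is a local invariant, it suffices to compute it for closed $\Sigma$. We write $O(\sigma^j)$ for $\sigma^j$ times a section that is smooth across $\Sigma$, $[x^j]$ for a Taylor coefficient, and $(a)_j=a(a+1)\cdots(a+j-1)$.

\section{Tractors and the singular Yamabe problem}\label{tractors}

In a scale $g$ a standard tractor is a triple $(\alpha,\mu_b,\beta)$ of squared length $2\alpha\beta+|\mu|^2$. The canonical tractor is $X=(0,0,1)$. The tractor connection, and the Thomas operator on weight $w$, are
\begin{gather}
\nabla_a(\alpha,\mu_b,\beta)=\big(\nabla_a\alpha-\mu_a,\ \nabla_a\mu_b+g_{ab}\beta+\Rho_{ab}\alpha,\ \nabla_a\beta-\Rho_{ab}\mu^b\big)\,,\label{conn}\\
D=\big((d+2w-2)w,\ (d+2w-2)\nabla_b,\ -\Delta-w\J\big)\,.\notag
\end{gather}
All of these are conformally invariant \cite{BEG}. A defining density $\sigma$ has scale tractor $I=(\sigma,\nabla\sigma,\rho)$, where $\rho=-\frac1d(\Delta+\J)\sigma$, and we set
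\[
S=I\cdot I=|\nabla\sigma|^2-\tfrac2d\,\sigma(\Delta+\J)\sigma\,.
\]
The metric $g^o=\sigma^{-2}g$ has scalar curvature $-n(n+1)S$. On weight $w$,
\begin{equation}\label{LR}
\LR=-I\cdot D=\sigma(\Delta+w\J)-(d+2w-2)\big(\nabla^a\sigma\,\nabla_a+w\rho\big)\,.
\end{equation}

We use the following results of \cite{GW15}, which are also reviewed in \cite[Section 5]{GGHW}.

\begin{theorem}\label{background}
There is a defining density $\sigma$ for $\Sigma$, unique up to the addition of arbitrary terms $O(\sigma^{d+1})$, such that $S=1+\sigma^dB$ with $B$ smooth. It is obtained from any defining density by a finite universal recursion. The restriction $\B_n=B|_\Sigma$ is a natural conformal invariant of weight $-d$, and $I|_\Sigma=N$. On tractors of weight zero, $(S^{-1}\LR)^n$ is tangential, and its restriction to $\Sigma$ is the operator $\mathsf P_n$.
\end{theorem}

From now on $\sigma$ is such a \emph{conformal unit defining density}. It can be chosen to depend smoothly on $\Sigma$. Since $\LR$ lowers the order of vanishing along $\Sigma$ by at most one, $\mathsf P_nN=\LR^nI|_\Sigma$.

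Let $E_{ab}$ be the trace-free Schouten tensor of $g^o$. The canonical extension of the trace-free second fundamental form is
\[
\IIo_{ab}=\sigma E_{ab}=\nabla_a\nabla_b\sigma+\Rho_{ab}\sigma+g_{ab}\rho\,.
\]
A label $o$ refers to $g^o$. The next two lemmas are forms of identities from the boundary calculus of \cite{GW14,GW15}.

\begin{lemma}
If $F$ is a density or tractor of weight $-j$, then
\begin{equation}\label{shift}
\Delta_o(\sigma^jF)=\sigma^{j+1}\LR F-j(n-j)S\,\sigma^jF\,.
\end{equation}
Moreover
\begin{equation}\label{Iids}
|\nabla I|_o^2=|E|_o^2=\sigma^2K\,,\qquad \nabla_o^aE_{ab}=-\tfrac n2\nabla_bS\,,\qquad \LR I=-KX-\tfrac12DS\,.
\end{equation}
\end{lemma}

\begin{proof}
Work in the scale $g^o$, where $\sigma=1$, $\Rho=E-\frac S2g^o$ and $I=(1,0,\frac S2)$. There \eqref{LR} reads $\LR=\Delta_o-w(n+w)S$, which is \eqref{shift}. The divergence of $E$ follows from the contracted Bianchi identity. By \eqref{conn},
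\[
\nabla_aI=\big(0,E_{ab},\tfrac12\nabla_aS\big)\,,\qquad \Delta_oI=\big(0,-\tfrac{n-1}2\nabla_bS,\tfrac12\Delta_oS-|E|_o^2\big)\,.
\]
These give the other two identities.
\end{proof}

\begin{lemma}
Let $T$ and $v$ be as in \eqref{T}, and put $V=\sigma T$ and $U=I+V$. Then
\begin{equation}\label{UV}
\Delta_oU=\frac{\sigma^n\LR^nI}{((n-1)!)^2}+O(\sigma^{n+2})\,,\qquad \Delta_oV=\sigma KX+O(\sigma^n)\,.
\end{equation}
Also $v=O(\sigma)$, and $v=O(\sigma^2)$ if $n=3$.
\end{lemma}

\begin{proof}
We have $U=\sum_{j=0}^{n-1}a_j\sigma^j\LR^jI$, with $a_0=1$ and $a_{j-1}=j(n-j)a_j$. By \eqref{shift} the sum for $\Delta_oU$ telescopes, giving the first formula. The second follows from \eqref{Iids}, since $\Delta_oI=\sigma\LR I$ and $DS=O(\sigma^{n-1})$. Equation \eqref{Iids} also gives $X\cdot\LR I=0$, so $v=O(\sigma)$. If $n=3$, then $d+2w-2=0$ at $w=-1$. Hence $\LR^2I=O(\sigma)$ by \eqref{LR}, and $v=O(\sigma^2)$.
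\end{proof}

\section{A variational calculus for residues}\label{calculus}

We use the distributional calculus of \cite{GW17} in the following form. Put
\[
\delta_0=0\,,\qquad \delta_m=\frac{(-1)^{m-1}}{(m-1)!}\,\delta^{(m-1)}\quad(m\ge1)\,,
\]
where $\delta$ is the Dirac distribution. For a defining function $s$ and a smooth measure $\mu$ with compact support along $\Sigma$, set
\[
\Res(s^{-m}\mu)=\int_M\delta_m(s)\,\mu\,.
\]
In coordinates $(s,y)$ this is the integral over $\Sigma$ of the coefficient of $s^{-1}ds$.

The distributions $\delta_m(s)$ obey the same rules as the functions $s^{-m}$:
\[
s\,\delta_m(s)=\delta_{m-1}(s)\,,\qquad \delta_m'=-m\,\delta_{m+1}\,,\qquad \delta_m(\Omega s)=\Omega^{-m}\delta_m(s)\quad(\Omega>0)\,.
\]
It follows that $\Res$ depends only on the singular measure $s^{-m}\mu$, and that it annihilates divergences. It also commutes with $d/dt$ on smooth families $s_t^{-m}\mu_t$, even when the zero locus moves.

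For a function $F$ with a pole of finite order along $\Sigma$, write
\[
\langle F\rangle=\Res\big(F\,\sigma^{-d}dV_g\big)=\Res\big(F\,dV_{g^o}\big)\,.
\]
Inside $\langle\ \rangle$ we may integrate by parts with respect to $g^o$ and discard terms $O(\sigma^{n+1})$. For smooth $F$ we have $\langle\sigma^nF\rangle=\int_\Sigma F\,dA$.

If $\sigma$ is replaced by $\tau\sigma$, then $S$ is replaced by
\begin{equation}\label{Stau}
|\nabla\tau|_o^2-\tfrac2d\,\tau\Delta_o\tau+S\tau^2\,.
\end{equation}
Let $\sigma_t$ be conformal unit defining densities for a variation $\Sigma_t$, and put $\phi=\dot\sigma/\sigma$. Then $\dot S=O(\sigma^n)$, so \eqref{Stau} gives
\begin{equation}\label{jacobi}
(\Delta_o-d)\phi=O(\sigma^n)\,,\qquad \sigma\phi\ \text{is smooth}\,,\qquad (\sigma\phi)|_\Sigma=f\,.
\end{equation}
Pairing with this linearised solution is also the main step in Graham's proof \cite{Gra}.

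\begin{lemma}\label{pairing}
Suppose $\phi$ satisfies \eqref{jacobi}. For every density $F$ of weight $-2$,
\[
\langle\phi\,\sigma^2F\rangle=\frac{2}{(n-1)!\,(n+1)!}\int_\Sigma f\,\LR^{n-1}F\,dA\,.
\]
\end{lemma}

\begin{proof}
Let $G$ have weight $-j$ with $j\ge1$. By \eqref{shift}, \eqref{jacobi} and integration by parts,
\[
\langle\phi\,\sigma^{j+1}\LR G\rangle=\big(d+j(n-j)\big)\langle\phi\,\sigma^jG\rangle=(j+1)(n+1-j)\,\langle\phi\,\sigma^jG\rangle\,.
\]
Apply this for $j=2,\dots,n$, and use $\langle\phi\,\sigma^{n+1}\LR^{n-1}F\rangle=\int_\Sigma f\,\LR^{n-1}F\,dA$.
\end{proof}

\section{The gradient of the energy}\label{gradient}

In this section all derivatives, norms and contractions refer to $g^o$ unless stated otherwise. We first express $\I_n$ as the residue of a Dirichlet energy. For scalar GJMS operators this viewpoint goes back to Graham and Zworski \cite{GZ}.

\begin{proposition}\label{dirichlet}
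We have $-n(n+1)\,\I_n=\mathcal K+\mathcal R$, where
\[
\mathcal K=\langle|E|^2\rangle\,,\qquad \mathcal R=\big\langle2v|E|^2+|\nabla V|^2\big\rangle=\langle v|E|^2\rangle\,.
\]
If $n=2$ or $3$, then $\mathcal R=0$.
\end{proposition}

\begin{proof}
By \eqref{UV},
\[
\langle|\nabla U|^2\rangle=-\langle U\cdot\Delta U\rangle=-\frac1{((n-1)!)^2}\int_\Sigma N\cdot\mathsf P_nN\,dA=-n(n+1)\,\I_n\,.
\]
On the other hand,
\[
\langle|\nabla U|^2\rangle=\big\langle|\nabla I|^2-2V\cdot\Delta I+|\nabla V|^2\big\rangle\,.
\]
Modulo $O(\sigma^{n+1})$, both $-V\cdot\Delta I$ and $V\cdot\Delta V$ equal $\sigma^2Kv=v|E|^2$. This gives both expressions for $\mathcal R$. If $n=2$ or $3$, then $v|E|^2=O(\sigma^{n+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The tractor bundle, its connection and $X$ do not depend on $\Sigma_t$. The metric varies by $\dot g^o=-2\phi\,g^o$. Therefore $dV_{g^o}$ varies by the factor $-d\phi$, and
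\[
\dot E_{ab}=\nabla_a\nabla_b\phi-\tfrac1d\,g^o_{ab}\Delta\phi\,,\qquad \frac{d}{dt}|E|^2=4\phi|E|^2+2E^{ab}\nabla_a\nabla_b\phi\,.
\]
By \eqref{Iids} and integration by parts, $2\langle E^{ab}\nabla_a\nabla_b\phi\rangle=n\langle\nabla^aS\,\nabla_a\phi\rangle$. Since $S=1+\sigma^dB$,
\[
\nabla^aS\,\nabla_a\phi=-d\,\sigma^n\dot\sigma B+O(\sigma^{n+1})\,.
\]
Hence
\begin{equation}\label{Kdot}
\dot{\mathcal K}=-n(n+1)\int_\Sigma f\,\B_n\,dA-(n-3)\langle\phi|E|^2\rangle\,.
\end{equation}

Next vary the first expression for $\mathcal R$, using $\dot V=\phi V+\sigma\dot T$ and $\dot v=X\cdot\dot T$:
\[
\begin{split}
\dot{\mathcal R}=\big\langle&\,2\dot v|E|^2+2(3-n)\phi\,v|E|^2+4vE^{ab}\nabla_a\nabla_b\phi\\
&+(1-n)\phi|\nabla V|^2-2(\phi V+\sigma\dot T)\cdot\Delta V\big\rangle\,.
\end{split}
\]
By \eqref{UV}, $\sigma\dot T\cdot\Delta V=\dot v|E|^2+O(\sigma^{n+1})$, so the terms containing $\dot T$ cancel. Since $V\cdot V=O(\sigma^2)$, Equation \eqref{jacobi} gives
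\[
\langle2\phi\,V\cdot\Delta V\rangle=\big\langle\phi\,\Delta(V\cdot V)-2\phi|\nabla V|^2\big\rangle=\big\langle\phi\,(d\,V\cdot V-2|\nabla V|^2)\big\rangle\,.
\]
Finally, by \eqref{Iids},
\[
\nabla_a\nabla_b(vE^{ab})=E^{ab}\nabla_a\nabla_bv-n\nabla^aS\,\nabla_av-\tfrac n2v\Delta S\,.
\]
The last two terms are $O(\sigma^{n+2})$ because $v=O(\sigma)$, so they contribute nothing when paired with $\phi$. Thus
\begin{equation}\label{Rdot}
\dot{\mathcal R}=-\Big\langle\phi\Big((n-3)\big(2v|E|^2+|\nabla V|^2\big)+d\,V\cdot V-4E^{ab}\nabla_a\nabla_bv\Big)\Big\rangle\,.
\end{equation}

In terms of $g$, the function $E^{ab}\nabla_a\nabla_bv$ equals $\sigma^2\IIo^{ab}(\sigma\nabla_a\nabla_bv+2\nabla_a\sigma\nabla_bv)$; in particular $\Theta$ is conformally invariant. Adding \eqref{Kdot} and \eqref{Rdot}, we obtain
\[
\dot\I_n=\int_\Sigma f\,\B_n\,dA+\frac{\langle\phi\,\sigma^2\Theta\rangle}{n(n+1)}\,.
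\]
Lemma~\ref{pairing} now gives \eqref{formula}.

For $n=2,3$ the functional $\mathcal R$ is identically zero, so only \eqref{Kdot} contributes. Its last term vanishes when $n=3$, which recovers the theorem of \cite{GGHW}. When $n=2$ we recover the known identity $\G_2=\B_2$, because $\LR K|_\Sigma=0$ for surfaces \cite[Section 6]{GGHW}.
\end{proof}

\section{Hypersurfaces in Euclidean space}\label{euclid}

Put
\[
(c_n,j_n)=(1,3)\quad\text{for even }n\,,\qquad (c_n,j_n)=\Big(\frac{3(n-1)}{2n},4\Big)\quad\text{for odd }n\,,
\]
and let $\mathcal H_n=\G_n-c_n\B_n$. By scaling, each monomial $\prod_{i=1}^j\partial^{\alpha_i}u(0)$ in $\B_n$ or $\G_n$ satisfies
\begin{equation}\label{weight}
\sum_{i=1}^j(|\alpha_i|-1)=n+1\,.
\end{equation}
Invariance under $x\mapsto-x$ makes $\sum|\alpha_i|$ even. Hence every degree $j$ that occurs has the parity of $n+1$.

\subsection{Leading terms}
Let $\bar\Delta$ be the Laplacian of $\mathbb R^n$, and set
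\[
e_j=\frac{(-1/4)^j}{j!\,(-n/2)_j}\,,
\]
where $j\le n/2$ if $n$ is even. The even case of the next proposition is essentially in \cite{GW15,GW16}.

\begin{proposition}\label{leading}
For $n\ge2$ we have $\ord\mathcal H_n\ge j_n$. If $n$ is even, the linear term of $\B_n$ is $-\frac2d\,e_{n/2}\,\bar\Delta^{n/2+1}u$. If $n$ is odd, the quadratic term of $\B_n$ is
\begin{equation}\label{quadratic}
-\frac{n+3}2\sum_{i+j+l=(n+3)/2}e_ie_je_l\;\bar\Delta^i\big(\bar\Delta^ju\;\bar\Delta^lu\big)\,,
\end{equation}
and the coefficient of $\partial_1^{n+1}u(0)$ in it is a nonzero linear function of the Hessian of $u$.
\end{proposition}

\begin{proof}
Let $u$ be a polynomial and $\Sigma_t=\{z+tu(x)=0\}$. Take $\sigma_0=z$, and write $\dot\sigma\sim\sum u_jz^j$ with $u_0=u$. Then
\[
\dot S=2\partial_z\dot\sigma-\tfrac2d\,z\Delta\dot\sigma\sim\tfrac2d\sum_{j\ge1}\big(j(d+1-j)u_j-\bar\Delta u_{j-2}\big)z^{j-1}\,,
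\]
with $u_{-1}=0$. Since $\dot S=O(z^d)$, modulo $O(z^{d+1})$ the function $\dot\sigma$ agrees with
\[
\tilde u=\sum_je_jz^{2j}\bar\Delta^ju\,.
\]

Suppose $n$ is even. The coefficient of $z^d$ in $\dot S$ is the stated linear term. The tractor $I$ is parallel at $t=0$, so $\IIo$ and $T$ are $O(t)$ and $\Theta=O(t^2)$. By Theorem~\ref{main}, $\ord\mathcal H_n\ge2$, and parity improves this to $3$.

Suppose $n$ is odd. Then $\tilde u$ is a polynomial that solves the linearised equation exactly. After adding a term $tA\sigma_t^{d+1}$ to $\sigma_t$, we may assume $\dot\sigma=\tilde u$. Thus
\[
S_t=1+t^2z^db+O(t^3)\,,
\]
where $b$ is smooth and $b|_{z=0}$ is the quadratic term of $\B_n$.

Work in the hyperbolic metric $h=z^{-2}g$, and write $\sigma_t/z=1+t\psi+t^2\psi_2+O(t^3)$. Here $\psi=\tilde u/z$ and $\Delta_h\psi=d\psi$. The $t^2$ coefficient of \eqref{Stau} is
\begin{equation}\label{second}
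z^db=|\nabla\psi|^2-\psi^2-\tfrac2d(\Delta_h-d)\psi_2\,.
\end{equation}
For $f\in C_c^\infty(\mathbb R^n)$ put $\phi=\tilde f/z$, truncating the series $\tilde f$ at a high order. Then $\Delta_h\phi=d\phi$ to as high an order as we need. Let $Y=\langle\phi\psi^2\rangle$. Pair $\phi$ with the two identities
\[
\tfrac12\Delta_h\psi^2=|\nabla\psi|^2+d\psi^2\,,\qquad \tfrac12\Delta_h|\nabla\psi|^2=|\nabla^2\psi|^2+|\nabla\psi|^2\,,
\]
the second of which is Bochner's formula. This gives
\[
\langle\phi|\nabla\psi|^2\rangle=-\tfrac d2\,Y\,,\qquad \langle\phi|\nabla^2\psi|^2\rangle=-\tfrac{d(d-2)}4\,Y\,.
\]
Using \eqref{second} and $|\nabla^2\psi-\psi h|^2=|\nabla^2\psi|^2-d\psi^2$, we find
\begin{equation}\label{two}
\int fb\,dx=-\frac{d+2}2\,Y\,,\qquad \big\langle\phi\,|\nabla^2\psi-\psi h|^2\big\rangle=\frac d2\int fb\,dx\,.
\end{equation}
Since $Y=\int[z^{n+3}](\tilde f\tilde u^2)\,dx$, the first equation is \eqref{quadratic}.

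Now $K$ and $S-1$ are $O(t^2)$, so $T=O(t^2)$ by \eqref{Iids}. Also $E=t(\nabla^2\psi-\psi h)+O(t^2)$. Therefore
\[
\Theta=(n-3)K+O(t^3)=(n-3)\,t^2z^{-2}|\nabla^2\psi-\psi h|^2+O(t^3)\,.
\]
By Theorem~\ref{main}, Lemma~\ref{pairing} and \eqref{two}, the quadratic term of $\G_n-\B_n$ is
\[
\frac{n-3}{n(n+1)}\cdot\frac d2\,b=(c_n-1)\,b\,.
\]
So $\ord\mathcal H_n\ge3$, and parity improves this to $4$.

For the last assertion take $u=Q+w$, where $Q$ is a harmonic quadratic form and $w$ is homogeneous of degree $n+1$. Put $m=(n-1)/2$. At the origin \eqref{quadratic} equals
\[
-4(n+3)\Big(\sum_{i+l=m+2}\binom i2e_ie_l\Big)\,(\partial^a\partial^bQ)\,\partial_a\partial_b\bar\Delta^mw\,.
\]
The sum in brackets is a nonzero multiple of
\[
\sum_{i+l=m}\frac1{i!\,l!\,(2-\frac n2)_i\,(-\frac n2)_l}=\frac{(-m)_m}{m!\,(2-\frac n2)_m\,(-\frac n2)_m}\neq0\,,
\]
by the Chu--Vandermonde identity. Taking $w=x_1^{n+1}$ and $\partial_1^2Q\ne0$ completes the proof.
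\end{proof}

\subsection{A family of hypersurfaces}
For $0\le k\le n$ let $M=S^k\times H^{d-k}$, with sectional curvatures $\lambda>0$ and $-\lambda$. This manifold is locally conformally flat. Let
\[
\Sigma_{k,\kappa}=S^k\times\Sigma'\,,
\]
where $\Sigma'\subset H^{d-k}$ is totally umbilic with principal curvature $\kappa$. For $k=n$, $\Sigma'$ is a point. Near the hypersurface,
\[
g=dr^2+g_{S^k}+y(r)^2g_{\Sigma'}\,,\qquad y''=\lambda y\,,\quad y(0)=1\,,\quad y'(0)=\kappa\,.
\]
Put $\theta=y'/y$ and $x=\int_0^ry$, so that
\[
\theta'=\lambda-\theta^2\,,\qquad y'=\kappa+\lambda x\,,\qquad y^2=1+2\kappa x+\lambda x^2\,.
\]

\begin{lemma}\label{family}
Fix $n$. There are polynomials $\B,\G$ in the ring $\mathcal A=\mathbb Q[\kappa,\lambda,k\kappa,k\lambda]$ that give the values of $\B_n,\G_n$ on $\Sigma_{k,\kappa}$ for $k=0,\dots,n$. They are homogeneous of weight $n+1$, where $k,\kappa,\lambda$ have weights $0,1,2$. At $\lambda=1$,
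\begin{equation}\label{kder}
\partial_k\B\big|_{k=0}=\frac{2\kappa A_1}{n+1}\,,\qquad \partial_k(\G-\B)\big|_{k=0}=\frac{(n-3)\,\kappa^2A_2}{n(n+1)}\,,
\end{equation}
where
\[
A_m=[x^{d-m}]\ (1+\kappa x)(1+2\kappa x+x^2)^{(n-1)/2}\,.
\]
\end{lemma}

\begin{proof}
\emph{Polynomial dependence.} Let $e$ be a unit vector tangent to $S^k$ or to $\Sigma'$. Then $\nabla_e\partial_r=\vartheta e$ and $\Rho(e)=pe$, where $(\vartheta,p)$ is $(0,\lambda/2)$ or $(\theta,-\lambda/2)$ respectively. Also $\Rho(\partial_r)=-\frac\lambda2\partial_r$ and $\J=(k-\frac d2)\lambda$.

Let $F$ be a function of $r$, and let $R=(\alpha,\mu\,dr,\beta)$ be a tractor whose entries are functions of $r$. With $\chi=\vartheta\mu+p\alpha+\beta$, Equation \eqref{conn} gives
\[
\nabla^2_{e,e}F=\vartheta F'\,,\qquad \nabla_eR=(0,\chi e,0)\,,\qquad \nabla^2_{e,e}R=\vartheta\nabla_rR-\chi\,(1,\vartheta\,dr,p)\,.
\]
So every contraction needed to compute $S$, $\LR$ and $\Theta$ is a radial term plus an expression
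\[
k\,\Phi(0,\lambda/2)+(n-k)\,\Phi(\theta,-\lambda/2)\,,
\]
with $\Phi$ polynomial in $(\vartheta,p)$. In this expression $k$ occurs only through $k\theta$ and $k\lambda$. The Taylor coefficients of $\theta$ are polynomials in $\kappa,\lambda$ with no constant term. Thus, treating $k$ as an indeterminate, all these operations preserve $\mathcal A[[r]]$.

Seek $\sigma=x+\sum_{j=2}^ds_jr^j$. The term $s_jr^j$ changes $S$ by $\frac2dj(d+1-j)s_jr^{j-1}+O(r^j)$. Hence the condition $S=1+O(r^d)$ determines $s_j\in\mathcal A$. Define $\B=[r^d]S$, and define $\G$ by \eqref{formula}. Both lie in $\mathcal A$. They are homogeneous because each step is homogeneous when $r$ has weight $-1$.

\emph{The point $k=0$.} Set $\lambda=1$. At $k=0$ the function $x$ has $\rho=-\kappa-x/2$ and solves $S=1$ exactly. So $\sigma=x+O(k)$. The eigenvalues of $\IIo$ along $\partial_r$ and $\Sigma'$ are $O(k)$, while its eigenvalue along $S^k$ is $\rho+\sigma/2=-\kappa+O(k)$. At $k=0$ the tractor $I$ is parallel, so $T$ and $v$ are $O(k)$. The eigenvalue $-\kappa$ has multiplicity $k$, and therefore
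\begin{equation}\label{Thetak}
\Theta=(n-3)\,k\kappa^2+O(k^2)\,.
\end{equation}

For the rest of the proof all operators are those of $k=0$. As \eqref{kder} is a polynomial identity in $\kappa$, we may assume $\kappa>1$, so that $\Sigma'$ is a compact sphere. On radial functions,
\[
\Delta_o=x^2y^2\partial_x^2+\big(d\,x^2(\kappa+x)-(n-1)xy^2\big)\partial_x\,.
\]
It follows that $\phi=(1+\kappa x)/x$ satisfies $\Delta_o\phi=d\phi$, with $f=1$. Since $dV_{g^o}=x^{-d}y^{n-1}dx\,dA$,
\[
\langle\phi\,x^m\rangle=A_m\operatorname{Vol}(\Sigma')\,.
\]
The second formula in \eqref{kder} now follows from \eqref{formula}, \eqref{Thetak} and Lemma~\ref{pairing}. For the first, differentiate
\[
S=\sigma'^2-\tfrac2d\,\sigma\big(\sigma''+(n-k)\theta\sigma'+(k-\tfrac d2)\sigma\big)
\]
at $k=0$. Using \eqref{Stau} and $\theta y-x=\kappa$, we get
\[
x^d\,\partial_k\B+O(x^{d+1})=-\tfrac2d(\Delta_o-d)\big(x^{-1}\partial_k\sigma\big)+\tfrac2d\,\kappa x\,.
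\]
Pairing with $\phi$ removes the first term on the right and gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
In view of Proposition~\ref{leading}, the statements about orders will follow once we show that $\ord\mathcal H_n\le j_n$. Set $\lambda=1$, and let $q(k)$ be the coefficient of $\kappa^{j_n}$ in $\G-c_n\B$.

If $n$ is odd, $(1+2\kappa x+x^2)^{(n-1)/2}$ is a polynomial with top terms $x^{n-1}+(n-1)\kappa x^{n-2}$. So $A_1=\kappa$ and $A_2=1+(n-1)\kappa^2$. By \eqref{kder},
\[
\partial_k(\G-c_n\B)\big|_{k=0}=\frac{n-3}{n(n+1)}\big(\kappa^2A_2-\kappa A_1\big)=\frac{(n-1)(n-3)}{n(n+1)}\,\kappa^4\,.
\]
If $n=2m$, put $\nu=m-\frac12$. Then $A_1=\binom\nu m+O(\kappa^2)$ and
\[
A_2=\Big[\binom\nu{m-1}+2\nu\binom{\nu-1}{m-1}\Big]\kappa+O(\kappa^3)=2\binom\nu{m-1}\kappa+O(\kappa^3)\,.
\]
These binomial coefficients are nonzero because $\nu\notin\mathbb Z$. In both cases $q'(0)\ne0$ for $n\ge4$.

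A monomial $k^l\kappa^j\lambda^i\in\mathcal A$ of weight $n+1$ has $l\le i+j=(n+1+j)/2$. For $n\ge4$ it follows that
\[
\deg q\le\frac{n+1+j_n}2\le n\,.
\]
So the nonzero polynomial $q$ cannot vanish at all of the $n+1$ integers $0,\dots,n$. Choose one of them with $q(k)\neq0$. It is neither $0$ nor $n$, since those hypersurfaces are umbilic and hence locally conformal to hyperplanes.

The hypersurface $\Sigma_{k,0}$ is totally geodesic, so a conformal chart takes it to a piece of a hyperplane. In that chart $\Sigma_{k,\kappa}$ is a smooth deformation of the hyperplane, along which $\mathcal H_n$ is not $O(\kappa^{j_n+1})$. Hence $\ord\mathcal H_n=j_n$. If $\G_n=c\,\B_n$, the leading terms force $c=c_n$ and so $\mathcal H_n=0$, a contradiction.

Finally, for any $c$ there is a $k\in\{1,\dots,n-1\}$ for which $\G-c\B$ is a nonzero polynomial in $\kappa$. For $c=c_n$ we have just shown this. For $c\ne c_n$, apply the same argument to the coefficient of $\kappa^{j_n-2}$, using the values of $A_1$ above. When $\kappa=\coth t_0>1$, the hypersurface is $\{t=t_0\}$ in the metric $g_{S^k}+dt^2+\sinh^2t\,g_{S^{n-k}}$. Dividing by $\cosh^2t$ gives the round metric of $S^{n+1}$, in which $\Sigma_{k,\kappa}$ is the Clifford hypersurface with radii $\sqrt{1-\kappa^{-2}}$ and $\kappa^{-1}$. All but finitely many $\kappa>1$ therefore give counterexamples.
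\end{proof}

\begin{remark}
The integral of a polynomial of degree $n$ in the principal curvatures has a gradient of order at least $n-1$. This exceeds $j_n$ when $n\ge6$. In those dimensions, no multiple of $\I_n$ can be corrected by such an integral so as to have gradient $\B_n$.
\end{remark}

\section{Critical hypersurfaces}\label{examples}

\begin{proof}[Proof of Theorem~\ref{critical}]
\emph{Euclidean examples.} Let $\ell=n+2$ for even $n$ and $\ell=n+1$ for odd $n$. By \eqref{weight}, a monomial of degree $j$ contains derivatives of order at most $n+3-j$. So $\B_n$ and $\G_n$ depend on the $\ell$-jet of $u$, and $\mathcal H_n$ depends only on its $(\ell-2)$-jet. For an arbitrary graph they are analytic functions of these jets.

At the origin $\B_n$ is affine in $\partial_1^\ell u$. By Proposition~\ref{leading} the coefficient of this derivative is a nonzero polynomial, and by Theorem~\ref{flat} so is $\mathcal H_n$. Choose a jet at which neither vanishes, and adjust $\partial_1^\ell u(0)$ so that $\B_n=0$ there. Near this jet the equation $\B_n=0$ can be solved for $\partial_1^\ell u$. The Cauchy--Kovalevskaya theorem gives an analytic solution with the chosen $\ell$-jet. On it $\G_n=\mathcal H_n\neq0$ near the origin.

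The coefficient of $\partial_1^\ell u$ in $\G_n$ is $c_n\ne0$ times its coefficient in $\B_n$. The same argument therefore gives a solution of $\G_n=0$ with $\B_n=-\mathcal H_n/c_n\ne0$.

\emph{Closed examples.} On $\mathbb R\times\mathbb T^n$ take $\Sigma=\{r=0\}$ and
\[
g=dr^2+e^{2a(r)}dx_1^2+e^{-2a(r)}dx_2^2+dx_3^2+\dots+dx_n^2\,,
\]
where
\[
a(0)=0\,,\qquad a'=\varepsilon p\,,\qquad p=1+r+r^{n-2}+\beta r^{n-1}\,.
\]
Both invariants are constant on $\Sigma$ and depend smoothly on $(\varepsilon,\beta)$. Here $\J=-\varepsilon^2p^2/n$, so for radial $\sigma$,
\[
S=\sigma'^2-\tfrac2d\,\sigma\sigma''+\tfrac2{nd}\,\varepsilon^2p^2\sigma^2\,.
\]
Thus $\sigma=r+O(\varepsilon^2)$. The linearisation of the first two terms at $\sigma=r$ has no $r^d$ coefficient. As $n\ge4$, this gives
\[
\B_n=\frac{2\varepsilon^2}{n(n+1)}\,[r^{n-1}]\,p^2+O(\varepsilon^3)=\frac{4\varepsilon^2}{n(n+1)}\big(\beta+1+O(\varepsilon)\big)\,.
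\]

Up to $O(\varepsilon^2)$, the only nonzero eigenvalues of $\IIo$ are $\pm\varepsilon\hat p$, where
\[
\hat p=p-\frac{rp'}{n-1}=1+\frac{n-2}{n-1}\,r+\frac{r^{n-2}}{n-1}\,.
\]
By \eqref{Iids}, $T=O(\varepsilon^2)$, so $\Theta=2(n-3)\varepsilon^2\hat p^{\,2}+O(\varepsilon^3)$. Theorem~\ref{main}, together with Lemma~\ref{pairing} for the flat metric and $\phi=1/r$, yields
\[
\G_n-\B_n=\frac{4\varepsilon^2}{n(n+1)}\Big(\frac{(n-2)(n-3)}{(n-1)^2}+O(\varepsilon)\Big)\,.
\]
The errors are uniform for $\beta\in[-3,0]$. For small $\varepsilon\neq0$, the difference $\G_n-\B_n$ is positive on this interval, while each of $\B_n$ and $\G_n$ changes sign on it. Their zeros give the required examples.
\end{proof}

\end{document}
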